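\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PSB}{\mathcal{PSB}}
\newcommand{\LW}{\mathcal{LW}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PL}{\mathcal{P}ost\mathcal{L}ie}
\newcommand{\tr}{\triangleright}
\newcommand{\gr}{\curvearrowright}
\newcommand{\ot}{\otimes}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vx}[1]{{\bullet_{#1}}}

\begin{document}

\title{Post-symmetric braces without the Lie axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

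\begin{abstract}
We give a short, self-contained proof of the theorem of Mencattini, Quesney and Silva that the operad $\PSB$ of post-symmetric braces is isomorphic to the operad of post-Lie algebras. The point is to postpone antisymmetry and the Jacobi identity. One grafting formula and a count of trees show that the operad of planar trees of which $\PSB$ is a quotient is presented by the two remaining post-Lie identities. The operad axioms for the trees are a consequence of the argument, and so is the description of the free post-Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{pre}-Lie algebra is a vector space with a bilinear product $\tr$ for which
\[
\mathrm a_\tr(x,y,z)=x\tr(y\tr z)-(x\tr y)\tr z
\]
is symmetric in $x$ and $y$. Chapoton and Livernet \cite{CL} identified the corresponding operad with an operad of non-planar rooted trees. In their model the corollas act as the \emph{symmetric braces} \cite{GO,LM}, given by $\{\,;y\}=y$ and
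\begin{equation}\label{eq:braces}
\{x_1,\dots,x_k;y\}=x_1\tr\{x_2,\dots,x_k;y\}-\sum_{j=2}^k\{x_2,\dots,x_1\tr x_j,\dots,x_k;y\}.
\end{equation}
This recursion makes sense for every bilinear product, and we shall use it in that generality. Its first values are $\{x;y\}=x\tr y$ and $\{x,y;z\}=\mathrm a_\tr(x,y,z)$.

A \emph{post}-Lie algebra, a notion due to Vallette \cite{Val}, is a Lie algebra with a second product $\tr$ such that
\begin{align}
x\tr[y,z]&=[x\tr y,z]+[y,x\tr z],\label{eq:pl1}\\
[x,y]\tr z&=\mathrm a_\tr(x,y,z)-\mathrm a_\tr(y,x,z).\label{eq:pl2}
\end{align}
The post-Lie counterpart of the theorem of Chapoton and Livernet is due to Mencattini, Quesney and Silva. They define explicit compositions on a space $\LW$ of partially labeled planar trees, form a quotient $\PSB=\LW/\mathcal I$, and identify it with the operad $\PL$ of post-Lie algebras \cite[Theorem 11]{MQS}. Their argument calls for a direct verification of the operad axioms for two families of trees, and then rests on a uniqueness statement for decompositions into binary operations; see Remark \ref{rem:unique}.

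Another way to approach this theorem is through the free post-Lie algebra, which is the free Lie algebra on a free magmatic algebra \cite{Val}, or equivalently on planar rooted trees \cite{MKL}. The delicate point there is that the extension of $\tr$ to Lie polynomials must be consistent with the Jacobi identity. This was stressed by Dotsenko and Griffin, who settled it with filtered distributive laws \cite[Theorem 6.1]{DG}. One can also extend $\tr$ to a tensor bialgebra, in the manner of \cite{GO}, and restrict to the primitive elements; see \cite{Foissy} and \cite[Section 2.2]{AEMM}, where a triangular change of basis then leads to trees. Rahm's substitution operad \cite[Section 4]{Rahm} is built on this description of the free algebra. To reach the theorem of \cite{MQS} from it, one must still prove that $\LW$ is an operad, determine the ideal $\mathcal I$, and compare the composition of trees with substitution.

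\medskip
\emph{Main results.}
Let $\Q$ be the operad generated by two binary operations $[-,-]$ and $\tr$, with no symmetry, subject to \eqref{eq:pl1} and \eqref{eq:pl2} \emph{only}. In Theorem \ref{thm:main} we prove that
\[
\Q\cong\LW,\qquad\text{and hence}\qquad\PL\cong\PSB.
\]
The second isomorphism is obtained from the first by imposing the same two relations on both sides.

The advantage of $\LW$ over $\PSB$ is that it has a basis of trees, so that operations can be defined on it without any consistency check. In Section \ref{sec:trees} we show that the braces of trees are simultaneous graftings (Proposition \ref{prop:key}). This one formula shows that trees form a $\Q$--algebra, that $\Q$ maps onto $\LW$, and that the composition of trees is substitution. Injectivity is a count, carried out in Section \ref{sec:operad}. We never verify the associativity of the compositions or compute $\mathcal I$, and we use no theorem on free Lie algebras, enveloping algebras or distributive laws. The description of the free post-Lie algebra is not used either; it is recovered in Section \ref{sec:algebras}.

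Several ingredients have known counterparts. For Lie polynomials of trees, Proposition \ref{prop:key} amounts to the $D$--algebra description of left grafting by Munthe-Kaas and Wright \cite{MW}; see also \cite{MKL}. Lemma \ref{lem:count} combines the easy, spanning half of Vallette's theorem with the classical bijection between binary and planar trees. Defining a product on formal brackets before descending to a free Lie algebra is a device also used by Burmester and K\"uhn \cite{BK}. What we add is the presentation of $\LW$, and the observation that proving it first makes the other verifications unnecessary.

\subsection{Conventions}

Vector spaces are taken over a field $\K$ of characteristic zero, as in \cite{MQS}, although the proof of Theorem \ref{thm:main} makes no use of the characteristic. Operads are symmetric, as in \cite{LV}. We write $P$ for the free $\Q$--algebra on $x_1,x_2,\dots$. Thus $\Q(m)$ is the part of $P$ that is multilinear in $x_1,\dots,x_m$, the group $\mathbb S_m$ permutes the variables, and $\circ_i$ is substitution in the $i$-th variable. An element $f\in\Q(m)$ has a value $f(b_1,\dots,b_m)$ on any $m$ elements of any $\Q$--algebra. By definition, $\PL$ is the quotient of $\Q$ by the operadic ideal generated by
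\begin{equation}\label{eq:lie}
[x_1,x_2]+[x_2,x_1]\qquad\text{and}\qquad[x_1,[x_2,x_3]]-[[x_1,x_2],x_3]-[x_2,[x_1,x_3]].
\end{equation}
References to \cite{MQS} are to the arXiv text of July 2019.

\section{An algebra of planar trees}\label{sec:trees}

All trees are planar and rooted, with the root at the bottom. A \emph{subtree} consists of a vertex and everything above it. The \emph{branches} of a vertex are the subtrees at its children, read from left to right.

\begin{defn}
A \emph{labeled tree} is a tree with a positive integer at each vertex, repetitions being allowed. A \emph{forest} is a word, possibly empty, in labeled trees. A \emph{bracketed tree} is either a labeled tree or a formal bracket $[R,S]$ of two bracketed trees. We regard $[R,S]$ as the tree with an unlabeled root and branches $R$ and $S$.
\end{defn}

Let $A$ be the vector space with basis the forests; under concatenation it is the free associative algebra on the labeled trees. Let $M$ be the vector space with basis the bracketed trees. Its bracket is extended bilinearly and satisfies no relation. Expanding brackets as commutators defines a linear map $M\to A$, $a\mapsto\ov a$:
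\[
\ov t=t\ \text{ for a labeled tree }t,\qquad \ov{[a,b]}=\ov a\,\ov b-\ov b\,\ov a.
\]
We write $B_j(F)$ for the tree with root labeled $j$ and forest of branches $F$, and extend $B_j$ linearly to $A$. The one-vertex tree $B_j(1)$ is denoted by $\vx j$.

Let $R$ be a bracketed tree with labeled vertices $v_1,\dots,v_n$. For forests $F_1,\dots,F_n$, let
\[
R\langle F_1\ot\cdots\ot F_n\rangle
\]
be the result of attaching, for every $p$, the trees of $F_p$ to $v_p$, in their order and to the left of the existing branches. This defines a linear map $R\langle-\rangle\colon A^{\ot n}\to M$. For $u\in A$, let $u^{(p)}\in A^{\ot n}$ be the tensor with $u$ in position $p$ and $1$ elsewhere. Let $\delta\colon A\to A^{\ot n}$ be the morphism of unital algebras with $\delta(t)=\sum_pt^{(p)}$ for each labeled tree $t$.

\begin{defn}
The \emph{grafting} $\gr\colon A\ot M\to M$ and the product $\tr\colon M\ot M\to M$ are the linear maps given by
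\[
u\gr R=R\langle\delta(u)\rangle\qquad\text{and}\qquad a\tr b=\ov a\gr b.
\]
\end{defn}

In words, $(t_1\cdots t_k)\gr R$ is the sum of all the ways of attaching each $t_j$ on the left of some labeled vertex of $R$, trees sent to the same vertex keeping their order. In particular,
\begin{equation}\label{eq:vertex}
1\gr R=R\qquad\text{and}\qquad u\gr\vx j=B_j(u).
\end{equation}

\begin{prop}\label{prop:key}
For all $k\geq0$ and $a_1,\dots,a_k,b\in M$, one has
\begin{equation}\label{eq:key}
\{a_1,\dots,a_k;b\}=(\ov{a_1}\cdots\ov{a_k})\gr b.
\end{equation}
Moreover, $(M,[-,-],\tr)$ is a $\Q$--algebra.
\end{prop}

\begin{proof}
Fix a bracketed tree $R$ with $n$ labeled vertices. Elements placed in different positions of $A^{\ot n}$ commute, so the property $\delta(u)=\sum_pu^{(p)}$ is preserved by commutators. Therefore
\begin{equation}\label{eq:prim}
\delta(\ov a)=\sum_p\ov a^{\,(p)}\qquad\text{for all }a\in M.
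\end{equation}
For a bracketed tree or a forest $Z$, let $\partial_aZ$ be the sum, over the labeled vertices $v$ of $Z$, of the results of attaching the whole of $\ov a$ on the left of $v$. Formula \eqref{eq:prim} says that $a\tr R=\partial_aR$.

The labeled vertices of a bracket, or of a concatenation, are those of its two factors. Hence $\partial_a$ is a derivation of $(M,[-,-])$, which is \eqref{eq:pl1}, and also a derivation of $A$. These two derivations agree on labeled trees and preserve their span. By induction on the number of brackets,
\begin{equation}\label{eq:der}
\partial_a\ov c=\ov{a\tr c}\qquad\text{for all }c\in M.
\end{equation}

Let $\partial_a$ act on the algebra $A^{\ot n}$ as the derivation $u^{(p)}\mapsto(\partial_au)^{(p)}$. By \eqref{eq:prim} and \eqref{eq:der}, it sends $\delta(\ov c)$ to $\delta(\ov{a\tr c})$. A labeled vertex of $R\langle F_1\ot\cdots\ot F_n\rangle$ belongs either to $R$ or to one of the $F_p$, so that
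\[
a\tr R\langle w\rangle=R\langle\delta(\ov a)\,w\rangle+R\langle\partial_aw\rangle\qquad\text{for all }w\in A^{\ot n}.
\]
For $a=a_1$ and $w=\delta(\ov{a_2})\cdots\delta(\ov{a_k})$ this reads
\[
a_1\tr\big((\ov{a_2}\cdots\ov{a_k})\gr R\big)
=(\ov{a_1}\cdots\ov{a_k})\gr R+\sum_{j=2}^k(\ov{a_2}\cdots\ov{a_1\tr a_j}\cdots\ov{a_k})\gr R.
\]
Thus the right side of \eqref{eq:key} obeys the recursion \eqref{eq:braces}. It equals $b$ when $k=0$, so \eqref{eq:key} holds. Finally, the case $k=2$ gives
\[
[a,b]\tr c=(\ov a\,\ov b-\ov b\,\ov a)\gr c=\{a,b;c\}-\{b,a;c\},
\]
which is \eqref{eq:pl2}.
\end{proof}

\section{The operad $\PSB$}\label{sec:operad}

We first restate the construction of \cite[Section 3.1]{MQS} in the notation above. None of its properties is assumed.

\subsection{Definition of $\PSB$}

Let $\LW(m)\subset M$ be spanned by the bracketed trees whose labels are $1,\dots,m$, each occurring once. The group $\mathbb S_m$ permutes the labels.

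\begin{defn}\label{def:comp}
Let $T\in\LW(m)$ and $R\in\LW(n)$ be bracketed trees, and let $1\leq i\leq m$. Form $R'$ by adding $i-1$ to all the labels of $R$, and $T'$ by adding $n-1$ to the labels of $T$ greater than $i$. Let $v$ be the vertex labeled $i$, and $B_i(F)$ the subtree of $T'$ at $v$. Then $T\circ_iR$ is obtained from $T'$ by the following replacement, expanded linearly.
\begin{enumerate}
\item[(a)] If $v$ is the root or has an unlabeled parent, replace $B_i(F)$ by $F\gr R'$.
\item[(b)] If $v$ has a labeled parent, replace the letter $B_i(F)$ in the forest of branches of that parent by $\ov{F\gr R'}$.
\end{enumerate}
\end{defn}

\begin{example}
The composition pictured in \cite[Section 3.1.3]{MQS} is
\begin{align*}
B_1(B_2(\vx3))\circ_2[\vx1,\vx2]&=B_1\big(\ov{\vx4\gr[\vx2,\vx3]}\big)\\
&=B_1\big(B_2(\vx4)\,\vx3-\vx3\,B_2(\vx4)+\vx2\,B_3(\vx4)-B_3(\vx4)\,\vx2\big).
\end{align*}
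\end{example}

\begin{defn}
Let $\mathcal I$ be the smallest sub $\mathbb S$--module of $\LW$ that is stable under composition, on either side, with elements of $\LW$ and contains
\begin{equation}\label{eq:ideal}
[\vx1,\vx2]+[\vx2,\vx1]\qquad\text{and}\qquad[\vx1,[\vx2,\vx3]]-[[\vx1,\vx2],\vx3]-[\vx2,[\vx1,\vx3]].
\end{equation}
Set $\PSB=\LW/\mathcal I$.
\end{defn}

\begin{rem}
Here is the dictionary with \cite{MQS}.
\begin{enumerate}
\item The trees of $\LW(n)$ without brackets span the space called $\mathcal L(n)$ there, and the others span $\mathcal W(n)$.
\item The grafting $F\gr R'$ is the sum over all maps from the incoming edges of $v$ to the minimal angles of the labeled vertices of $R$. This is the rule of \cite{MQS} in case (a), and also in case (b) when $R\in\mathcal L(n)$, since the bar then has no effect.
\item In case (b) with $R\in\mathcal W(n)$, the rule is written there as $\sum_\sigma\epsilon(\sigma)\,Con_r(T\circ_iCon(R_\sigma))$. Here $\sigma$ exchanges the two branches at some of the unlabeled vertices, with a factor $-1$ for each exchange. The contractions then erase the unlabeled vertices of $R_\sigma$ and attach the remaining trees, in order, to the parent of $v$. This signed sum is the expansion of the brackets as commutators. Grafting $F$ involves labeled vertices only, so it may be done before the expansion, as in (b).
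\item We have corrected two misprints. The shift $n-1$ is printed as $n$, and the first element of \eqref{eq:ideal} is printed with a minus sign. Antisymmetry is what is meant and used in \cite{MQS}; with a symmetric bracket, $\PSB(2)$ and $\PL(2)$ would differ as $\mathbb S_2$--modules.
\end{enumerate}
\end{rem}

\subsection{Relating $\PSB$ with $\PL$}

By Proposition \ref{prop:key}, the elements of $\Q$ can be evaluated in $M$. Neither product of $M$ creates or removes a labeled vertex, so we have linear maps
\[
h\colon\Q(m)\to\LW(m),\qquad h(f)=f(\vx1,\dots,\vx m).
\]
In the other direction, associate to each bracketed tree an element of $P$ by
\[
g([R,S])=[g(R),g(S)],\qquad g\big(B_j(t_1\cdots t_k)\big)=\{g(t_1),\dots,g(t_k);x_j\}.
\]
This gives $\mathbb S_m$--equivariant linear maps $g\colon\LW(m)\to\Q(m)$, and $g(\vx1)=x_1$ is the unit of $\Q$.

\begin{lem}\label{lem:subst}
With the notation of Definition \ref{def:comp}, the following hold.
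\begin{enumerate}
\item[(i)] $g(T)(\vx{l_1},\dots,\vx{l_m})$ is the tree $T$ with each label $j$ changed to $l_j$. In particular, $hg=\mathrm{id}$.
\item[(ii)] $g(T)(\vx1,\dots,\vx{i-1},R',\vx{i+n},\dots,\vx{m+n-1})=T\circ_iR$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b_1,\dots,b_m$ be the arguments given to $g(T)$. For a subtree $S$ of $T$, let $e(S)\in M$ be the value of $g(S)$ at $x_j=b_j$. By \eqref{eq:key},
\begin{equation}\label{eq:eval}
e([S_1,S_2])=[e(S_1),e(S_2)],\qquad e\big(B_j(t_1\cdots t_k)\big)=\big(\ov{e(t_1)}\cdots\ov{e(t_k)}\big)\gr b_j.
\end{equation}
When $b_j=\vx l$, the last expression is $B_l\big(\ov{e(t_1)}\cdots\ov{e(t_k)}\big)$ by \eqref{eq:vertex}. This is a combination of labeled trees, so the bar leaves it unchanged. Induction on $S$ gives (i).

In (ii), the same induction shows that $e$ merely shifts the labels of any subtree not containing $v$. This applies to the branches of $v$, so $e$ sends the subtree at $v$ to $F\gr R'$. Now descend from $v$ to the root. At each vertex met, \eqref{eq:eval} rebuilds the corresponding vertex of $T'$, applying the bar to the values of its branches exactly when it is labeled. As just noted, the bar has no effect on the value of a branch whose root is labeled and different from $v$. Hence its only effect is to turn $F\gr R'$ into $\ov{F\gr R'}$ when $v$ has a labeled parent. These are rules (a) and (b).
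\end{proof}

\begin{lem}\label{lem:count}
For every $m\geq1$, one has $\dim\Q(m)\leq\dim\LW(m)$.
\end{lem}

\begin{proof}
Let $P_1\subset P$ be the span of the monomials formed from the $x_j$ with $\tr$ alone, and put $P_r=\sum_{p+q=r}[P_p,P_q]$ for $r\geq2$. We claim that $P_r\tr P_s\subset P_s$ for all $r,s\geq1$.

For $r=1$ this follows from \eqref{eq:pl1}, by induction on $s$. For $r\geq2$ we use induction on $r$. Let $a\in P_p$, $b\in P_q$ and $c\in P_s$, where $p+q=r$. Since $p,q<r$, we have $a\tr(b\tr c)\in P_s$ and $a\tr b\in P_q$, and therefore also $(a\tr b)\tr c\in P_s$. The same holds with $a$ and $b$ exchanged, so \eqref{eq:pl2} gives $[a,b]\tr c\in P_s$. This proves the claim.

It follows that $\sum_rP_r$ is a subalgebra containing the generators, hence is all of $P$. Taking multilinear parts, $\Q(m)$ is spanned by the formal bracketings of $\tr$--monomials in which $x_1,\dots,x_m$ each occur once. These expressions are in bijection with the trees of $\LW(m)$: keep the brackets, read $x_j$ as $\vx j$, and read $\tr$ as the product $(t,B_j(F))\mapsto B_j(tF)$. Indeed, a labeled tree with more than one vertex is such a product in exactly one way, found by cutting off the leftmost branch of its root.
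\end{proof}

\begin{thm}\label{thm:main}
The compositions of Definition \ref{def:comp} make $\LW$ an operad, and $h\colon\Q\to\LW$ is an isomorphism of operads with inverse $g$. It induces an isomorphism of operads
\[
\PL\xrightarrow{\ \sim\ }\PSB,
\]
which sends $[-,-]$ to the class of $[\vx1,\vx2]$ and $\tr$ to the class of $B_2(\vx1)$.
\end{thm}

\begin{proof}
We have $hg=\mathrm{id}$ and $\dim\Q(m)\leq\dim\LW(m)<\infty$, so $g$ and $h$ are inverse bijections. For trees $T\in\LW(m)$ and $R\in\LW(n)$, parts (i) and (ii) of Lemma \ref{lem:subst} give
\begin{align*}
h\big(g(T)\circ_ig(R)\big)
&=g(T)\big(\vx1,\dots,\vx{i-1},g(R)(\vx i,\dots,\vx{i+n-1}),\vx{i+n},\dots,\vx{m+n-1}\big)\\
&=g(T)\big(\vx1,\dots,\vx{i-1},R',\vx{i+n},\dots,\vx{m+n-1}\big)\\
&=T\circ_iR.
\end{align*}
So the compositions of $\LW$ are those of $\Q$, transported by an equivariant bijection. Hence $\LW$ is an operad with unit $\vx1$, and $h$ is an isomorphism of operads. It sends the elements \eqref{eq:lie} to the elements \eqref{eq:ideal}, and therefore induces an isomorphism between the quotients by the ideals they generate.
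\end{proof}

\begin{rem}\label{rem:unique}
In \cite{MQS}, the uniqueness statement of Lemma 10 is used to define a morphism from $\LW$ to the \emph{free} operad on $[-,-]$ and $\tr$, inverse to $h$ in arity two. That step cannot be taken literally, because \eqref{eq:pl1} and \eqref{eq:pl2} already hold in $\LW$. In arity three, $\LW$ has dimension $36$ and the free operad has dimension $48$. The isomorphism $\Q\cong\LW$ provides the statement that is needed: the expression of a tree through binary operations is unique modulo these two identities.
\end{rem}

\section{The $\PSB$--algebras}\label{sec:algebras}

By Theorem \ref{thm:main}, the $\PSB$--algebras are the post-Lie algebras, and $g$ tells how each tree acts. In particular, the corolla $B_{k+1}(\vx1\cdots\vx k)$ acts as the brace $\{x_1,\dots,x_k;x_{k+1}\}$, which is the recursive description of the post-symmetric braces in \cite[Section 4.1]{MQS}. We conclude by deducing the description of the free post-Lie algebra. Its proof shows what has become of the consistency with the Jacobi identity.

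\begin{cor}[\cite{Val,MKL,DG}]
The free Lie algebra on the labeled trees, with the product induced by $\tr$, is the free post-Lie algebra on $\vx1,\vx2,\dots$.
\end{cor}

\begin{proof}
Let $V$ be the span of the $x_j$. By Theorem \ref{thm:main}, the morphism of $\Q$--algebras
\[
P=\bigoplus_m\Q(m)\ot_{\mathbb S_m}V^{\ot m}\longrightarrow\bigoplus_m\LW(m)\ot_{\mathbb S_m}V^{\ot m}=M,\qquad x_j\mapsto\vx j,
\]
is bijective. So the free post-Lie algebra is the quotient of $M$ by the ideal, for both products, generated by all the values of \eqref{eq:lie}. Let $N$ be the ideal that these values generate for the bracket alone; then $M/N$ is the free Lie algebra on the labeled trees. We have $M\tr N\subset N$ by \eqref{eq:pl1}. The commutator of $A$ is a Lie bracket, so $\ov a=0$ for all $a\in N$, and $N\tr M=0$. Thus $N$ is already an ideal for both products.
\end{proof}

\end{document}
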